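\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,theorem}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sc Proof}. }
\newcommand{\F}{\mathbb F}
\newcommand{\kL}{\mathbf L}\newcommand{\kU}{\mathbf U}
\newcommand{\kS}{\mathbf S}\newcommand{\kO}{\mathbf O}
\newcommand{\ep}{\varepsilon}
\newtheorem{Theo}{Theorem}
\newtheorem{Probl}{Problem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Pro}[Lemma]{Proposition}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\m}{m}\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\rad}{rad}

\title{\bfseries Classification of the $\pi$-submaximal subgroups\\ in alternating and classical groups\\ for sets $\pi$ of odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

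\begin{document}
\maketitle

\begin{abstract}
The central problem of Wielandt's program on relatively maximal subgroups is to find the $\pi$-submaximal subgroups of the finite simple groups. We solve it for every set $\pi$ of odd primes and all alternating and classical simple groups, with the sole exception of $P\Omega_8^+(q)$ when $3\in\pi$. To this end we classify, up to conjugacy and without repetitions, the $\pi$-maximal subgroups of all symmetric groups and of all finite general linear, unitary, symplectic and orthogonal groups. The answer is an explicit arithmetic recursion, valid in every dimension and every characteristic.

\smallskip
\noindent{\bf Key words:} $\pi$-maximal subgroup, $\pi$-submaximal subgroup, group of odd order, symmetric group, classical group, Wielandt's program.
\end{abstract}

\section{Introduction}

All groups considered here are finite. Let $\pi$ be a set of primes. For an integer $n\ne0$, we write $n_\pi$ for the largest divisor of $n$ with all prime factors in $\pi$, and $\rad n$ for the product of the primes dividing $n$. The maximal members of the set of $\pi$-subgroups of a group $G$ are called {\it $\pi$-maximal}, and they form the set $\m_\pi(G)$.

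By the theorems of Sylow and Hall, $\m_\pi(G)$ is one conjugacy class when $|\pi|=1$ or $G$ is solvable. In general there are many classes, and $\pi$-maximality survives neither homomorphisms nor intersections with normal subgroups. To restore induction, Wielandt \cite{Wie} introduced the set $\sm_\pi(G)$ of {\it $\pi$-submaximal} subgroups. These are the intersections $G\cap K$, where $G$ is subnormal in a group $G^*$ and $K\in\m_\pi(G^*)$. For a nonabelian simple group $S$ one has \cite[Lemma~2.8]{GR}
\begin{equation}\label{sm}
\sm_\pi(S)=\{K\cap S\mid K\in\m_\pi(\Aut(S))\}.
\end{equation}
Once the $\pi$-submaximal subgroups of the simple groups are known, the $\pi$-maximal subgroups of any group can be constructed inductively \cite{GR1}. For this reason the following problem is singled out in \cite{GRV,RZ} as the central one in Wielandt's program.

\begin{Probl}\label{Pr} Describe the $\pi$-submaximal subgroups of the finite simple groups.
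\end{Probl}

Wielandt worked more generally with classes closed under subgroups, quotients and extensions. By the Feit--Thompson theorem, every such class consisting of groups of odd order is the class of $\pi$-groups for some set $\pi$ of odd primes.

Guo and Revin \cite{GR} solved Problem~\ref{Pr} for the minimal simple groups. For families of unbounded rank, the results known to us concern subgroups of special kinds. The Sylow subgroups of odd order in classical groups were found by Weir \cite{Weir}, and the Hall subgroups of odd order by Gross \cite{Gross}; see the survey \cite{VR}. The simple groups with just one class of submaximal subgroups are listed in \cite{GRV}. Relatively maximal subgroups of odd index in symmetric groups are studied in \cite{VasR}. The closest work is the classification of maximal {\it solvable} permutation and linear groups, begun by Jordan \cite{Jor}, continued by Suprunenko \cite{Sup}, and given a complete modern treatment by Korhonen \cite{Kor}. It does not answer Problem~\ref{Pr}. A Hall $\pi$-subgroup of a maximal solvable subgroup need not be $\pi$-maximal, and different maximal solvable subgroups can have conjugate Hall $\pi$-subgroups.

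In this paper we solve Problem~\ref{Pr} for alternating and classical groups when $2\notin\pi$. {\it From now on, $\pi$ is an arbitrary nonempty set of odd primes.} In particular, all $\pi$-groups are solvable.

A {\it basic affine group} is a permutation group $\F_r^a\rtimes X_0$ of degree $r^a$, where $r\in\pi$, $a\ge1$, and $X_0$ is an irreducible $\pi$-maximal subgroup of $GL_a(r)$. Two of them are identified if they have the same degree and the groups $X_0$ are conjugate.

\begin{Theo}\label{T1}
The $\pi$-maximal subgroups of $\Sym_n$ are precisely the conjugates of the groups
$$1_{n_0}\times\prod_X X\wr T_X,\qquad n=n_0+\sum_X b_X\deg X,$$
where $X$ runs through distinct basic affine groups, $T_X\in\m_\pi(\Sym_{b_X})$, and $n_0<\min\pi$. Two such groups are conjugate if and only if they involve the same groups $X$ and, for each $X$, conjugate groups $T_X$.
\end{Theo}

\bigskip
\noindent{\bf Notation for the classical groups}
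\medskip

Let $q$ be a power of a prime $p$. A {\it classical space} is a vector space $V$ over $\F$ of one of the four kinds in Table~\ref{tab}, and $I(V)$ is its isometry group. All forms, including the polar forms of quadratic forms, are nondegenerate. In kind $\kL$ there is no form: orthogonal sums are direct sums, and every subspace counts as totally singular. We identify the signs $\pm$ with $\pm1$.

\begin{table}[ht]\centering
\caption{\it The classical spaces}\label{tab}\smallskip
\begin{tabular}{|c|c|c|c|c|l|}\hline
Kind & $\F$ & $I(V)$ & $\Gamma$ & Signs allowed for $k$ & $\dim B_\lambda$\\ \hline\hline
$\kL$ & $\F_q$ & $GL_n(q)$ & $\langle q\rangle$ & $+$ & $ke$\\ \hline
$\kU$ & $\F_{q^2}$ & $GU_n(q)$ & $\langle -q\rangle$ & $(-1)^k$ & $ke$\\ \hline
$\kS$ & $\F_q$ & $Sp_n(q)$ & $\langle q,-1\rangle$ & $+,\,-$ & $2ke$\\ \hline
$\kO$ & $\F_q$ & $O^{\eta}_n(q)$ & $\langle q,-1\rangle$ & $+,\,-$ & $2ke$ (Witt type $\ep$)\\ \hline
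\end{tabular}
\end{table}

\begin{itemize}
\item A group acting on $V$ is {\it anisotropic} if it leaves invariant no proper nonzero totally singular subspace. In kind $\kL$ this means that it is irreducible.

\item For an odd integer $c>1$ prime to $p$, put $\tau(c)=(k,\ep)$, where $k\geq1$ is least such that $q^k\equiv\ep\pmod c$ for a sign $\ep$ allowed for $k$. A pair $(k,\ep)$ is {\it admissible} if it equals $\tau(c_0)$ for some squarefree $\pi$-number $c_0>1$ prime to $p$.

\item A {\it label} is a tuple $\lambda=(k,\ep;(Q_r)_{r\in\rho})$. Here $(k,\ep)$ is admissible, $\rho$ is a possibly empty set of primes dividing $c=(q^k-\ep)_\pi$, and $Q_r$ is an anisotropic $\pi$-maximal subgroup of some $Sp_{2a_r}(r)$, $a_r\ge1$, taken up to conjugacy. Put $e=\prod_{r\in\rho}r^{a_r}$. In Section~\ref{prel} we attach to $\lambda$ a classical space $B_\lambda$ and a subgroup
$$P_\lambda=\Bigl(C_c\circ\prod_{r\in\rho}r_+^{1+2a_r}\Bigr).\Bigl(C_{k_\pi}\times\prod_{r\in\rho}Q_r\Bigr)\le I(B_\lambda).$$
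As usual, $r_+^{1+2a}$ is extraspecial of exponent $r$. If $\rho=\varnothing$, then $P_\lambda$ is a Hall $\pi$-subgroup of the normalizer of a cyclic torus of order $q^k-\ep$.

\item A {\it standard subgroup} of $I(V)$ is a group
$$H=1_{V_0}\times\prod_\lambda P_\lambda\wr T_\lambda\quad\text{acting on}\quad V=V_0\perp\mathop{\perp}_\lambda B_\lambda^{\,b_\lambda},$$
where the labels $\lambda$ are distinct and $T_\lambda\in\m_\pi(\Sym_{b_\lambda})$. The copies of the spaces $B_\lambda$ are its {\it blocks}. The family of pairs ($\lambda$, conjugacy class of $T_\lambda$) is its {\it scheme}.

\item In kinds $\kL$ and $\kU$, put $\hat q=q$ and $\hat q=-q$, respectively. A prime $s\in\pi$ is {\it exceptional} if $\hat q$ is a primitive root modulo $s$ and
$$(s-1)_\pi=1,\qquad(\hat q^{\,s-1}-1)_\pi=s,\qquad(\hat q^{\,s}-1)_\pi>1.$$
Then $\lambda(s)=(s-1,+;\varnothing)$ is a label and $P_{\lambda(s)}\cong C_s$. In kinds $\kS$ and $\kO$ there are no exceptional primes.
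\end{itemize}

We consider three conditions on a standard subgroup.
\begin{itemize}
\item[(a)] $I(V_0)$ is a $\pi'$-group.
\item[(b)] If $V_0\neq0$ and $s$ is exceptional, then $T_{\lambda(s)}$ fixes no block.
\item[(c)] In kind $\kL$: either $\dim V=1$, or $V_0=0$ and there is just one label $\lambda$, with $T_\lambda$ transitive. In the other kinds: every label has $\ep=-$, and $V_0$ contains no nonzero singular vector.
\end{itemize}

\begin{Theo}\label{T2} Let $V$ be a classical space of characteristic $p$.
\begin{itemize}
\item[$(1)$] If $p\notin\pi$, then the $\pi$-maximal subgroups of $I(V)$ are precisely the standard subgroups satisfying {\rm(a)} and {\rm(b)}.
\item[$(2)$] If $p\in\pi$, then the anisotropic $\pi$-maximal subgroups of $I(V)$ are precisely the standard subgroups satisfying {\rm(a)} and {\rm(c)}.
\item[$(3)$] Let $p\in\pi$, and let $0=W_0<\dots<W_m$ be a flag of totally singular subspaces, $m\ge0$. Choose anisotropic $\pi$-maximal subgroups $H_i\le GL(W_i/W_{i-1})$ for $1\le i\le m$, and $H_0\le I(W_m^\perp/W_m)$. In kind $\kL$, take $W_m=V$ and omit $H_0$. Then the preimage of $H_1\times\dots\times H_m\times H_0$ in the stabilizer of the flag is $\pi$-maximal in $I(V)$, and every $\pi$-maximal subgroup arises in this way. Its scheme is defined to be the sequence of the schemes of $H_1,\dots,H_m,H_0$.
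\item[$(4)$] Two $\pi$-maximal subgroups are conjugate in $I(V)$ if and only if their schemes are equal.
\end{itemize}
\end{Theo}

Theorems~\ref{T1} and~\ref{T2} form a closed recursion. The list for $\Sym_n$ refers to symmetric and linear groups of degree less than $n$. The list for a space of dimension $n$ refers to $\Sym_b$ with $b\le n$ and to classical spaces of smaller dimension. Thus no unknown subgroup is left in the answer.

For example, let $\pi=\{3,5\}$ and $q\equiv1\pmod{15}$, and put $c=(q-1)_\pi$. The group $Sp_2(3)$ has no anisotropic $\pi$-subgroup, while $Sp_2(5)$ has one class, $C_3$. So $GL_5(q)$ has exactly three classes of $\pi$-maximal subgroups:
$$C_c\wr C_5,\qquad (C_c\wr C_3)\times C_c^2,\qquad (C_c\circ5_+^{1+2}).C_3.$$
The smallest instance of (b) is the inclusion $C_3<C_7:C_3$ in $GL_3(2)$ for $\pi=\{3,7\}$.

Our solution of Problem~\ref{Pr} is as follows. Bars denote images modulo scalars.

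\begin{Theo}\label{T3}
We have $\sm_\pi(\Alt_n)=\m_\pi(\Sym_n)$ for $n\ge5$. Now let $S\le\overline{I(V)}$ be one of the simple groups $PSL_n(q)$, $PSU_n(q)$ $(n\ge3)$, $PSp_n(q)$ $(n\geq4)$, $P\Omega_n^\eta(q)$ $(n\ge7)$. If $S=P\Omega_8^+(q)$, assume that $3\notin\pi$.
\begin{itemize}
\item[$(1)$] The map $H\mapsto\overline H\cap S$ takes $\m_\pi(I(V))$ onto $\sm_\pi(S)$. It induces a bijection between the schemes of Theorem~{\rm\ref{T2}} and the $\overline{I(V)}$-classes of $\pi$-submaximal subgroups of $S$.
\item[$(2)$] Suppose that $S$ is neither $PSp_4(2^f)$ nor $P\Omega_8^+(q)$. Two $\pi$-submaximal subgroups are conjugate in $\Aut(S)$ if and only if their schemes are equal, or $V$ is of kind $\kL$, $p\in\pi$, and one scheme is the reverse of the other.
\end{itemize}
\end{Theo}

The lists of \cite{GR} for $L_2(q)$ and $L_3(3)$ with $2\notin\pi$ are special cases. We do not treat sets $\pi$ containing $2$, the exceptional and sporadic groups, or the submaximal subgroups that may arise from triality.

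The extraction of the normal subgroup $C_c\circ\prod r_+^{1+2a_r}$ in Proposition~\ref{prim} follows the method of Jordan and Suprunenko, and the estimate in Lemma~\ref{end}(2) goes back to Isaacs \cite{Is73}. The main new work is to determine exactly which candidates are $\pi$-maximal. We use the Feit--Thompson theorem, but not the classification of the finite simple groups: Lemma~\ref{gen}(3), which rests on the Schreier property, is applied to classical groups only.

\section{Preliminaries}\label{prel}

\begin{Lemma}\label{gen} Let $K\in\m_\pi(G)$ and $N\unlhd G$.
\begin{itemize}
\item[$(1)$] $K$ contains every $\pi$-subgroup that it normalizes, and $N_G(K)/K$ is a $\pi'$-group. The $\pi$-maximal subgroups of a direct product are the products of $\pi$-maximal subgroups of the factors.
\item[$(2)$] If $N$ is $\pi$-separable, then the members of $\m_\pi(G)$ are precisely the Hall $\pi$-subgroups of the full preimages of the members of $\m_\pi(G/N)$. The Hall $\pi$-subgroups of each such preimage are conjugate.
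\item[$(3)$] {\rm(Wielandt--Hartley)} $N_N(K\cap N)/(K\cap N)$ is a $\pi'$-group.
\end{itemize}
\end{Lemma}

\pf Part (1) is clear, (2) follows from the Hall--Chunikhin theorem on $\pi$-separable groups, and (3) is \cite[Lemma~2]{Har}; see also \cite[Lemma~2.7]{GR}.\qed

\begin{Lemma}\label{glau} {\rm(Glauberman, \cite[Lemma~3.24]{Is})} Let a $\pi$-group $K$ act on a $\pi'$-group $G$, and let $G\rtimes K$ act on a set on which $G$ is transitive. Then $K$ has a fixed point.
\end{Lemma}

Fix $q$ and a kind of classical space. Let $R$ be a group of odd order prime to $p$. An {\it $R$-space} is a classical space on which $R$ acts by isometries, and its character is its Brauer character. The group $\Gamma$ of Table~\ref{tab} acts on $\Irr(R)$ by $\chi^\gamma(x)=\chi(x^\gamma)$. The {\it type} of the orbit of a character $\chi\ne1_R$ is the pair $(k,\ep)$, where $k\geq1$ is least such that $\chi^{q^k}=\chi^\ep$ for a sign $\ep$ allowed for $k$. The orbit has length $k$ in kinds $\kL$, $\kU$, and $2k$ in kinds $\kS$, $\kO$. We write $GL^+=GL$ and $GL^-=GU$.

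\begin{Lemma}\label{rep}
\begin{itemize}
\item[$(1)$] The character of an $R$-space is $\Gamma$-invariant. The space is the orthogonal sum of its components belonging to the different $\Gamma$-orbits.
\item[$(2)$] Let $\mathcal O\neq\{1_R\}$ be an orbit of type $(k,\ep)$, and let $f\ge1$. Up to $R$-isometry there is exactly one $R$-space $V$ with character $f\sum_{\chi\in\mathcal O}\chi$. The centralizer of $R$ in $I(V)$ is $GL_f^\ep(q^k)$. In kind $\kO$, the Witt type of $V$ is $\ep^f$.
\item[$(3)$] If $f=1$, then $V$ is orthogonally indecomposable. It is irreducible in kind $\kL$ and when $\ep=-$. Otherwise it has exactly two proper nonzero submodules, both totally singular.
\end{itemize}
\end{Lemma}

\pf This is standard (compare \cite{Wall}), and we recall the reasons. The irreducible $\F R$-modules $M$ correspond to the orbits of the integer $|\F|$ on $\Irr(R)$, and $\End_R(M)$ is a field whose degree over $\F$ is the length of the orbit. This settles kind $\kL$.

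In the other kinds, the form pairs the homogeneous component of $M$ with that of the dual module $M^*$ (the conjugate dual in kind $\kU$). This gives (1). If $M\not\cong M^*$, then $\ep=+$ and the two components are totally singular and dual to each other. The form is then unique up to equivalence, and the centralizer is a general linear group over $\End_R(M)$.

Let $M\cong M^*$ be nontrivial. A group of odd order has no nontrivial real irreducible character, so duality induces a nontrivial involution on $\End_R(M)$, and $\ep=-$. The invariant forms on the component are the traces of invariant hermitian (or skew-hermitian) forms over $\End_R(M)$. Hermitian forms over a finite field are classified by their rank. This gives existence, uniqueness and the unitary centralizer. In kind $\kO$ the Witt type is $(-1)^{f\chi(1)}$, and $\chi(1)$ is odd. Finally, for $p=2$, an invariant alternating form on a module without trivial constituents is the polar form of exactly one invariant quadratic form.\qed

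Let $\Gamma_c$ be the image of $\Gamma$ in $(\mathbb Z/c)^\times$. If $\tau(c)=(k,\ep)$, then $\Gamma_c$ has order $k$ or $2k$ according to the kind, and its Hall $\pi$-subgroup $(\Gamma_c)_\pi$ is cyclic of order $k_\pi$. Suppose that $c=(q^k-\ep)_\pi>1$. It follows from the definitions that
\begin{equation}\label{adm}
(k,\ep)\text{ is admissible}\iff\tau(c)=(k,\ep)\text{ and }\Gamma_c\to\Gamma_{\rad c}\text{ is injective},
\end{equation}
and in this case $\tau(\rad c)=(k,\ep)$.

\medskip
\noindent{\bf The groups $P_\lambda$.} Suppose that $c=(q^k-\ep)_\pi>1$ and $\tau(c)=(k,\ep)$. Let $\rho$ be a set of primes dividing $c$. Put
$$A=C_c,\qquad E_r=r_+^{1+2a_r},\qquad R=A\circ\prod_{r\in\rho}E_r,\qquad e=\prod_{r\in\rho} r^{a_r},$$
so that $Z(R)=A$. Commutation makes $M_r=E_r/Z(E_r)$ a symplectic space over $\F_r$, and $M=R/A=\prod M_r$ has order $e^2$. Over each faithful character of $A$ lies exactly one irreducible character of $R$. It has degree $e$ and vanishes outside $A$. Let $B$ be the $R$-space given by Lemma~\ref{rep} for $f=1$ and the orbit of such a character. Then $Z=C_{I(B)}(R)$ is cyclic of order $q^k-\ep$, and $R$ is the Hall $\pi$-subgroup of the nilpotent group $RZ$.

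The subgroups $E_r=\Omega_1(O_r(R))$ are characteristic in $R$. So, by \cite{Win}, $\Out(R)$ consists of the tuples $(\sigma,(g_r))$, where $\sigma\in(\mathbb Z/c)^\times=\Aut(A)$ and $g_r$ is a similitude of $M_r$ with multiplier $\sigma\bmod r$. In particular, $\Aut(R)$ is transitive on the faithful characters of $A$, so $B$ and $R\le I(B)$ are unique up to isometry. By Lemma~\ref{rep}(2),
\begin{equation}\label{norm}
N_{I(B)}(R)/RZ=\{(\sigma,(g_r))\in\Out(R)\mid\sigma\in\Gamma_c\}.
\end{equation}
If $\sigma$ has odd order, then $\sigma\bmod r$ has a unique square root of odd order. Taking for $g_r$ the corresponding scalar, we embed $O_{2'}(\Aut(A))$ in the centre of $\Out(R)$. All elements of odd order in $\Out(R)$ then lie in
\begin{equation}\label{odd}
O_{2'}(\Aut(A))\times\prod_{r\in\rho}Sp(M_r).
\end{equation}
Given a label $\lambda$, we put $B_\lambda=B$ and let $P_\lambda$ be a Hall $\pi$-subgroup of the preimage in $N_{I(B)}(R)$ of $(\Gamma_c)_\pi\times\prod Q_r$. By Lemma~\ref{gen}, {\it $P_\lambda$ is $\pi$-maximal in $N_{I(B)}(R)$}.

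\begin{Lemma}\label{end} In this notation, let $W$ be an eigenspace of $A$ on $\widetilde B=B\otimes\overline\F$, so that $\dim W=e$.
\begin{itemize}
\item[$(1)$] Every unital subalgebra of $\End(W)$ normalized by $R$ is spanned by a subgroup $R_1$ with $A\le R_1\le R$, and has dimension $|R_1:A|$.
\item[$(2)$] If a $p'$-element $g\in N_{I(B)}(R)$ centralizes $A$, then its Brauer character value $\psi(g)$ on $W$ satisfies $|\psi(g)|^2\le|C_M(g)|$.
\end{itemize}
\end{Lemma}

\pf A transversal of $A$ in $R$ is a basis of $\End(W)$. It consists of eigenvectors for the conjugation action of $R$, with pairwise distinct characters. This gives (1). Conjugation by $g$ is monomial in this basis, fixes $|C_M(g)|$ of the basis lines, and has Brauer character value $|\psi(g)|^2$. This gives (2).\qed

\begin{Lemma}\label{sim} Let $r$ be an odd prime and $Q$ an anisotropic subgroup of odd order in $Sp_{2a}(r)$. Then $Q$ is centralized by a similitude with any given multiplier. So every conjugate of $Q$ by a similitude is a conjugate in $Sp_{2a}(r)$.
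\end{Lemma}

\pf The space is an orthogonal sum of irreducible submodules, so we may assume that it is irreducible. Let $L$ be its endomorphism field. If the adjoint involution $*$ were trivial on $L$, the form would come from a symplectic form over $L$. Then $Q$ would have an absolutely irreducible representation of even degree, whereas these degrees divide $|Q|$ by the Fong--Swan theorem. Hence $*$ is nontrivial, and $xx^*$ takes every value in $\F_r^\times$ as $x$ runs through $L^\times$.\qed

\begin{Lemma}\label{par} Let $p$ be odd. Put $G=SO(V)$ in kind $\kO$ and $G=I(V)$ otherwise. Let $\mathcal P$ be a parabolic subgroup of $G$ with unipotent radical $U$. Then every subgroup of odd order in $I(V)$ containing $U$ lies in $\mathcal P$.
\end{Lemma}

\pf Such a subgroup lies in $G$, so it suffices to show that $\langle U,U^g\rangle$ has even order for $g\in G\setminus\mathcal P$. We use the split $BN$-pair of $G$ \cite[Chapter~2]{Car}. Let $\mathcal P=\mathcal P_J$ be standard, so that $U$ is generated by the root subgroups $X_\beta$ with $\beta\in\Phi^+\setminus\Phi_J$. By the Bruhat decomposition we may assume that $g$ represents an element $w\ne1$ of the Weyl group that is shortest in its double coset. Then $w$ and $w^{-1}$ send $\Phi_J^+$ into $\Phi^+$. Choose a simple root $\alpha$ with $w\alpha<0$. Both $\alpha$ and $-w\alpha$ lie in $\Phi^+\setminus\Phi_J$. Hence $X_\alpha\le U$ and $X_{-\alpha}\le U^g$, and $\langle X_\alpha,X_{-\alpha}\rangle$ has even order.\qed

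\section{Proof of Theorem~\ref{T1}}

We first show that the primitive $\pi$-maximal subgroups of degree greater than $1$ are precisely the basic affine groups. A primitive solvable group is affine, which gives one inclusion. Let $X=N\rtimes X_0$ be basic, with $|N|=r^a$, and let $K\geq X$ be a $\pi$-group. Then $K$ is primitive and solvable, so its socle $N'$ is regular of order $r^a$. Since $N$ normalizes $N'$ and is self-centralizing, $N\cap N'=C_{N'}(N)\ne1$. As $X_0$ is irreducible, $N=N'$. So $K\le AGL_a(r)$ and $K=X$. Clearly, two basic groups are conjugate exactly when the groups $X_0$ are.

Let $H\in\m_\pi(\Sym_n)$, and let $\Omega_0$ be its set of fixed points. Then $|\Omega_0|<\min\pi$ by Lemma~\ref{gen}(1). In each of the other orbits choose a system of minimal blocks of size greater than~$1$. For one block $B$ of each system, embed the primitive group induced by the stabilizer of $B$ in a basic group $X_B$, and transport $X_B$ to the other blocks by $H$. Then $H$ lies in the stabilizer
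$$\Sym(\Omega_0)\times\prod_X N_{\Sym_{\deg X}}(X)\wr\Sym_{b_X}$$
of the family $\{X_B\}$. The kernel of the action of this group on the blocks is $\pi$-separable, with normal Hall $\pi$-subgroup $\prod X_B$. By Lemma~\ref{gen}(1),(2), $H$ has the stated form.

Conversely, let $H$ have this form and let $H\le K\in\m_\pi(\Sym_n)$. Then $K$ has the same form, with blocks $B'$. Let $B$ be a block of $H$, and let $X\leq H$ be the basic group acting on $B$ and trivially elsewhere. If $X$ moves a block $B'$, then $B'\subset B$, which contradicts the primitivity of $X$. So $X$ fixes every $B'$, and $B$ lies in one of them. If $B\neq B'$, then the primitive group induced by $K$ on $B'$ has a subgroup that is transitive on $B$ and trivial on $B'\setminus B$. By Jordan's theorem \cite[Theorem~13.1]{WieP} it is $2$-transitive, and so has even order. Hence $B=B'$.

No block $B'$ lies in $\Omega_0$, because $|B'|\ge\min\pi$. Thus $H$ and $K$ have the same blocks. The $\pi$-maximality of the groups $X$ and $T_X$ now gives $K=H$. The argument also shows that $H$ determines its blocks, and this proves the assertion on conjugacy.\qed

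\section{Proof of Theorem~\ref{T2}}

The proof has four parts. We treat the primitive subgroups in Section~\ref{s1}. In Section~\ref{s2} we show that the subgroups in (1) and (2) must be standard, and in Section~\ref{s3} we prove the converse. Section~\ref{s4} deals with (3).

For use in Theorem~\ref{T3}, we allow semilinear maps. Let $\Sigma(V)$ be the group of semilinear bijections of $V$ that preserve the form up to their field automorphism. We call a $\pi$-subgroup $K\le\Sigma(V)$
\begin{itemize}
\item {\it full} if $K\in\m_\pi(I(V)K)$;
\item {\it tame} if $p\notin\pi$ or $K$ is anisotropic;
\item {\it primitive} if $K$ does not permute the summands of any orthogonal decomposition of $V$ into two or more nonzero subspaces.
\end{itemize}
The $\pi$-maximal subgroups of $I(V)$ and of $\Sigma(V)$ are full, and every $\pi$-subgroup of $\Sigma(V)$ lies in a full one. Tameness and primitivity pass to larger $\pi$-subgroups.

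If $K$ is tame, then $H=K\cap I(V)$ is completely reducible, and so $O_p(H)=1$. For $p\notin\pi$ this is Maschke's theorem. For $p\in\pi$, the space $V$ is an orthogonal sum of $K$-irreducible subspaces, and Clifford's theorem applies.

A label is {\it tame} if $p\notin\pi$, or the kind is $\kL$, or $\ep=-$. By Lemma~\ref{rep}(3), $P_\lambda$ is then tame.

\subsection{The primitive subgroups}\label{s1}

\begin{Pro}\label{prim} Let $K\le\Sigma(V)$ be full, tame and primitive, with $H=K\cap I(V)\neq1$. Let $A$ be maximal among the abelian subgroups of $H$ normal in $K$, and let $R$ be the Fitting subgroup of $C_H(A)$. Then $H=P_\lambda$ for a tame label $\lambda$, with these $A$ and $R$.
\end{Pro}

\pf An abelian subgroup of $H$ normal in $K$ is a $p'$-group, and $K$ permutes its components from Lemma~\ref{rep}(1). So there is just one component, and
\begin{equation}\label{cyc}
\text{every abelian subgroup of $H$ normal in $K$ is cyclic.}
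\end{equation}
Put $c=|A|>1$ and $(k,\ep)=\tau(c)$. The maximality of $A$ gives $Z(R)=A$, and hence $C_H(R)=A$. By (\ref{cyc}) and a theorem of P.~Hall \cite[III.13.10]{Hup}, $R=A\circ\prod E_r$ with each $E_r$ extraspecial of exponent $r$.

The characters of $A$ on $V$ form one $\Gamma$-orbit of faithful characters. By Lemma~\ref{rep}(2), $G_R=C_{I(V)}(R)\cong GL_f^\ep(q^k)$ for some $f$. The group $K$ is $\pi$-maximal in $KG_R$, and $K\cap G_R=A$ is central in $G_R$. So $G_R/A$ is a $\pi'$-group by Lemma~\ref{gen}(3). Since $G_R$ contains $C_{q^k-\ep}^{\,f}$, we get $f=1$ and $c=(q^k-\ep)_\pi$. Thus $V$ is the space $B$ of Section~\ref{prel}.

Map $N_{I(V)K}(R)$ to $\Out(R)\times\Aut(\F)$. The kernel is $RZ$, and the image contains $\prod Sp(M_r)$ by (\ref{norm}). Let $N$ be the preimage of the product of the group (\ref{odd}) with $\Aut(\F)$. Then $K\le N$, and $N/RZ=Y\times\prod Sp(M_r)$, where $Y$ is abelian and acts on each $M_r$ by scalars. By Lemma~\ref{gen}, the image of $K$ is $O_\pi(Y)\times\prod Q_r$ with $Q_r\in\m_\pi(Sp(M_r))$. Therefore $H$ is a Hall $\pi$-subgroup of the preimage of $(\Gamma_c)_\pi\times\prod Q_r$.

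A nonzero totally isotropic $Q_r$-submodule of $M_r$ would be $K$-invariant, and its preimage in $E_r$ would contradict (\ref{cyc}). So $Q_r$ is anisotropic.

Suppose that $(k,\ep)$ is not admissible. By (\ref{adm}), $\Gamma_c$ contains $\sigma=1+c/l$ for a prime $l$ with $l^2\mid c$. This element has order $l\in\pi$, and $\sigma\equiv1\pmod{\rad c}$. So some $x\in H$ induces $\sigma$ on $A$ and centralizes every $E_r$. The group $A\langle x\rangle$ consists of all elements of $H$ that centralize every $E_r$ and act on $A$ as a power of $\sigma$. Hence it is normal in $K$. It is nilpotent, and its Sylow $l$-subgroup is nonabelian with a cyclic subgroup of index $l$. The elements of order dividing $l$ in that Sylow subgroup form a group $C_l\times C_l$, contrary to (\ref{cyc}).

Thus $H=P_\lambda$ for a label $\lambda$. If $\lambda$ were not tame, then $K$, being of odd order, would fix both of the totally singular $R$-submodules from Lemma~\ref{rep}(3). This is impossible.\qed

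\begin{Lemma}\label{rigid} Let $P=P_\lambda$ permute the summands of a decomposition $\widetilde B=\bigoplus_j U_j$. Suppose that every element of $A$ fixing one summand fixes all of them. Then $A$ fixes every summand, and each eigenspace of $A$ lies in one summand.
\end{Lemma}

\pf Let $A_0$ be the kernel of the action of $A$ on the summands. The $A$-module $\widetilde B$ is induced from $A_0$. So the set of characters of $A$ on $\widetilde B$, which is the $\Gamma$-orbit of a faithful character $\theta$, is closed under multiplication by the characters of $A/A_0$. If a prime $l$ divides $|A:A_0|$, this orbit contains $\theta^{1+ic/l}$ for all $i$. These characters are faithful, so $l^2\mid c$. Then $1+c/l$ is a nontrivial element of the kernel of $\Gamma_c\to\Gamma_{\rad c}$, contrary to (\ref{adm}). Hence $A_0=A$.

Now each eigenspace $W$ is the direct sum of the spaces $W\cap U_j$. The corresponding projections span a commutative subalgebra of $\End(W)$ normalized by $C_P(A)$. By Lemma~\ref{end}(1), it is spanned by an abelian subgroup $R_1\geq A$ of $R$ normalized by $C_P(A)$. Since $C_P(A)$ induces the anisotropic group $Q_r$ on each $M_r$, we have $R_1=A$. So the subalgebra consists of scalars.\qed

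\begin{Pro}\label{basic} If $\lambda$ is tame, then $P=P_\lambda$ is primitive and $\pi$-maximal in $I(B_\lambda)$. For a given kind and a given $q$, the label $\lambda$ is determined by the isomorphism type of $P$.
\end{Pro}

\pf Put $B=B_\lambda$, and let $P$ permute the summands of an orthogonal decomposition of $B$. It does so transitively, by Lemma~\ref{rep}(3). Since $A$ is cyclic and normal in $P$, all the summands have the same stabilizer in $A$. By Lemma~\ref{rigid}, some summand is $A$-invariant and contains a whole eigenspace of $A$ after extension of scalars. The character of this summand is $\Gamma$-invariant, so the summand is $B$. Thus $P$ is primitive.

Let $P\le K\in\m_\pi(I(B))$. By Proposition~\ref{prim}, $K=P_{\lambda'}$. We mark the objects attached to $\lambda'$ by dashes, and prove in three steps that $R'=R$.

\smallskip
{\it Step 1: $A'\le A$.} The group $P$ permutes the eigenspaces of $A'$. An element fixing one of them centralizes $A'$, and hence fixes all of them. By Lemma~\ref{rigid}, $A'$ acts by scalars on each eigenspace of $A$. So $A'\le C_{I(B)}(R)=Z$, and $A'\le A$.

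\smallskip
{\it Step 2: $A'=A$.} Suppose that a prime $s$ divides $c$ but not $c'$, and let $g\in A$ have order $s$. Then $g$ centralizes $A'$ and acts coprimely on $R'$. Since $C_K(R')=A'$, it acts nontrivially on some $M_r'$. The space $[M_r',g]$ is nondegenerate, say of dimension $2j$. Hence $s$ divides $|Sp_{2j}(r)|$, and so divides $r^i\pm1$ for some $i\le j$. This number is even, so $r^j\ge2s-1$.

Let $\psi$ be the character of $\langle g\rangle$ on an eigenspace of $A'$. By Lemma~\ref{end}(2), $|\psi(h)|\le e'/(2s-1)$ for $1\neq h\in\langle g\rangle$. So the eigenvalue $1$ of $g$ has multiplicity at least
$$\frac{e'}{s}\Bigl(1-\frac{s-1}{2s-1}\Bigr)>0.$$
But nontrivial elements of $A$ fix no nonzero vector. Therefore $\rad c=\rad c'$. Both pairs being admissible, we get $(k,\ep)=(k',\ep')$ and $A=A'$. Comparing dimensions gives $e=e'$.

\smallskip
{\it Step 3: $R'=R$.} Let $r$ divide $e$, and put $X=O_r(R)$ and $X'=O_r(R')$. On each eigenspace $W$ of $A$, the span of $X'$ is a subalgebra of dimension $|M_r'|=|M_r|$ normalized by $R$. By Lemma~\ref{end}(1), it equals the span of $X$. Hence $X'$ centralizes $O_{r'}(R)$.

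The $r$-group $X_1=N_{X'}(X)$ thus normalizes $R$, and it is normalized by $P$. Its fixed subspace in $M_r$ is $Q_r$-invariant, and therefore nondegenerate. The orthogonal complement of this subspace is an $X_1$-module without nonzero fixed vectors, so it is zero. Thus $X_1$ centralizes $A$ and $M$. This gives $X_1\le RZ$, and so $X_1\le X$. Therefore $X$ is self-normalizing in the $r$-group $XX'$. It follows that $X'\le X$, and the orders are equal.

\smallskip
So $K\le N_{I(B)}(R)$, and $K=P$ because $P$ is $\pi$-maximal in this normalizer.

In Proposition~\ref{prim}, the group $A'$ could be any maximal abelian normal subgroup of $K=P$. So $A$ is the only such subgroup, and $R$ is the Fitting subgroup of $C_P(A)$. The abstract group $P$ therefore determines $(k,\ep)=\tau(|A|)$, and it determines each $Q_r$ up to a similitude of $M_r$. By Lemma~\ref{sim}, it determines $\lambda$.\qed

\subsection{The classification of tame subgroups}\label{s2}

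Let $p\in\pi$, and let $H$ be a standard subgroup satisfying (c). Its blocks are irreducible, nontrivial and pairwise nonisomorphic modules for the product of the groups $P_\lambda$. So an $H$-invariant subspace is a sum of blocks and a subspace of $V_0$, and $H$ is anisotropic. Moreover, (b) holds automatically, since $\lambda(s)$ has $\ep=+$.

\begin{Pro}\label{nec} Let $K\le\Sigma(V)$ be full and tame. Then $H=K\cap I(V)$ is a standard subgroup with tame labels that satisfies {\rm(a)} and {\rm(b)}. If $p\in\pi$, it also satisfies {\rm(c)}.
\end{Pro}

\pf Since $H$ is completely reducible, $V=V_0\perp V_1$, where $V_0=C_V(H)$ and $V_1=[V,H]$. The group $I(V_0)$ centralizes $H$ and meets it trivially. By Lemma~\ref{gen}(3), it is a $\pi'$-group.

Choose a decomposition $V_1=B_1\perp\dots\perp B_t$ permuted by $K$, with $t$ as large as possible. The stabilizer $K_i$ of $B_i$ induces a primitive tame group on $B_i$. The group $H\cap K_i$ acts nontrivially on $B_i$, since otherwise the sum over the $H$-orbit of a nonzero vector of $B_i$ would be a nonzero fixed vector in $V_1$.

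For one $B_i$ in each $K$-orbit, embed the group induced by $K_i$ in a full subgroup of $\Sigma(B_i)$. By Proposition~\ref{prim}, the linear part $P_i$ of this subgroup is some $P_\lambda$ with $\lambda$ tame. It is normalized by $K_i$, so we may transport it by $K$ to the other summands. By Propositions~\ref{prim} and~\ref{basic}, the transported groups have the same label.

Let $N$ be the stabilizer of the family $\{P_i\}$ in $I(V)K$, and let $b_\lambda$ be the number of summands with label $\lambda$. The homomorphism $N\to\prod_\lambda\Sym_{b_\lambda}\times\Aut(\F)$ has kernel $I(V_0)\times\prod_iN_{I(B_i)}(P_i)$. By Proposition~\ref{basic}, this kernel has the normal Hall $\pi$-subgroup $\prod P_i$. The image is $\prod\Sym_{b_\lambda}\times\Psi$ for some $\Psi\le\Aut(\F)$. By Lemma~\ref{gen}, the image of $K$ is $\prod T_\lambda\times O_\pi(\Psi)$ with $T_\lambda\in\m_\pi(\Sym_{b_\lambda})$, and $H$ is conjugate in $N$ to $1_{V_0}\times\prod P_\lambda\wr T_\lambda$. So $H$ is standard and satisfies (a). Note that $K$ and $H$ induce the same permutation group on the blocks.

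Let $p\in\pi$. By (a), $I(V_0)$ is a $p'$-group, so $\dim V_0\le1$ or $V_0$ is an orthogonal plane. In kind $\kL$, condition (c) now follows from the irreducibility of $K$. In the other kinds, all labels have $\ep=-$ because they are tame. Moreover, $V_0$ is not a hyperbolic plane, since $K$ would fix both of its singular lines. So (c) holds, and with it (b).

Let $p\notin\pi$, and suppose that (b) fails. Then $V_0\ne0$, and $K$ fixes a block $B$ with group $P\cong C_s$, where $s$ is exceptional. We have $(\hat q-1)_\pi=1$, so $\hat q$ has order $s$ modulo every prime of $\pi$ dividing $\hat q^{\,s}-1$. Hence there is a label $\mu$ with $k=s$ and $\rho=\varnothing$. Here $P_\mu=C_{c'}:C_s$, where $c'=(\hat q^{\,s}-1)_\pi>1$ is prime to $s$. A subgroup of order $s$ in $P_\mu$ permutes the $s$ eigenlines of $C_{c'}$ cyclically, so it affords the regular character. By Lemma~\ref{rep}, we may take $B_\mu=B\perp D$ for a line $D\le V_0$, with $P$ a Sylow subgroup of $P_\mu$.

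Let $\mathcal S$ be the set of those conjugates of $P_\mu$ in $I(B\perp V_0)$ that contain $P$. By Sylow's theorem, the $\pi'$-group
$$N_{I(B\perp V_0)}(P)/P=N_{I(B)}(P)/P\times I(V_0)$$
is transitive on $\mathcal S$. Semilinear maps preserve labels, so $K$ acts on $\mathcal S$. By Lemma~\ref{glau}, $K$ normalizes a member of $\mathcal S$, which therefore lies in $H$. But this member acts nontrivially on $V_0$, a contradiction.\qed

\subsection{The $\pi$-maximality and conjugacy of standard subgroups}\label{s3}

\begin{Pro}\label{suf} Let $H$ be a standard subgroup satisfying {\rm(a)} and {\rm(b)}, and also {\rm(c)} if $p\in\pi$. Then $H\in\m_\pi(I(V))$, and $H$ determines its blocks and its scheme.
\end{Pro}

\pf Let $B_i$ be the blocks of $H$. Let $P_i\le H$ be the corresponding copy of $P_\lambda$, acting trivially on $V_0$ and on the other blocks. Choose $g_i$ of prime order in the cyclic normal subgroup $A$ of $P_i$. Then $[V,g_i]=B_i$ and $\bigcap_iC_V(g_i)=V_0$.

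Let $H\le K\in\m_\pi(I(V))$. The group $K$ is tame, so it is standard by Proposition~\ref{nec}. We show that $K$ has the same blocks as $H$.

\smallskip
{\it Step 1: each $g_i$ fixes every block of $K$.} Suppose that $g=g_i$, of order $s$, moves a block $U$ of $K$. Put
$$\Delta=\{u+ug+\dots+ug^{s-1}\mid u\in U\}.$$
As $s\ne p$, this is a nondegenerate subspace similar to $U$, and $g$ centralizes it. For $j\ne i$, the element $g_j$ fixes the vectors $u-ug\in B_i$. So it preserves the pair of blocks $\{U,Ug\}$. Having odd order, it fixes both blocks, and therefore it fixes every $u\in U$. Since $g_j$ commutes with $g$, it centralizes $\Delta$. Thus $\Delta\le V_0$, and $I(U)\cong I(\Delta)$ is a $\pi'$-group by (a). But $K$ induces a nontrivial $\pi$-group on $U$, a contradiction.

\smallskip
By Step 1, $B_i=[V,g_i]$ is the orthogonal sum of its intersections with the blocks of $K$. Since $P_i$ is primitive on $B_i$, this space lies in one block of $K$. After renumbering, a given block $U$ of $K$ has the form
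$$U=B_1\perp\dots\perp B_t\perp D,\qquad D\le V_0,$$
and $t\geq1$ by (a). Let $P'=P_{\lambda'}$ be the group induced by $K$ on $U$, with $A'$, $R'$, $M'$, $e'$ as usual. It contains the restrictions of $P_1,\dots,P_t$.

\smallskip
{\it Step 2: $g_1,\dots,g_t$ centralize $A'$.} Suppose that $g=g_1$, of order $s$, does not. Then $\langle g\rangle$ permutes the eigenspaces of $A'$ semiregularly, so $U$ is a free $\langle g\rangle$-module. If $t>1$, then $g_2$ fixes $w-wg$ for every eigenvector $w$ of $A'$. As in Step 1, it fixes every such $w$, which is absurd. Hence $t=1$, $D=C_U(g)\ne0$, and $\dim B_1=(s-1)\dim D$.

Let $h\in P_1$. It centralizes $D$, so it fixes $w+wg+\dots+wg^{s-1}$ for every eigenvector $w$ of $A'$. Hence $hg^{-a}$ fixes an eigenspace for some $a$, and so it fixes all the eigenspaces. It then fixes every $w$. Thus $P_1=\langle g\rangle$.

The label of $P_1$ therefore has $c=s$, $e=1$ and $k_\pi=1$, and $\dim B_1=|\Gamma_s|\le s-1$. Consequently $\dim D=1$, $|\Gamma_s|=s-1$ and $\dim U=s$. Blocks of odd dimension occur only in kinds $\kL$ and $\kU$. So $\hat q$ is a primitive root modulo $s$, and $k=s-1$. Further, $k'e'=s$, and $k'>1$ because $g$ acts nontrivially on $A'$. Hence $k'=s$ and $(\hat q^{\,s}-1)_\pi>1$. We have shown that $s$ is exceptional.

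Finally, $H$ centralizes $D$. So it fixes $U$, and hence it fixes $B_1$. This contradicts (b).

\smallskip
{\it Step 3: $U=B_1$.} By Step 2, the spaces $B_1,\dots,B_t,D$ are $A'$-invariant. If $D\neq0$, then $A'$ embeds in $I(D)$, contrary to (a). So $D=0$.

Suppose that $t>1$. Let $z\in A'$ have prime order $s$. The group $P_1$ normalizes the restriction of $\langle z\rangle$ to $B_1$, and therefore contains it by Proposition~\ref{basic}. Hence $P'$ contains the element $y$ that acts as $z$ on $B_1$ and trivially on $B_2,\dots,B_t$. This element centralizes $A'$.

Fix an eigenspace $W$ of $A'$. The character of $A'$ on each $B_i$ is $\Gamma$-invariant, so $y$ has exactly two eigenvalues on $W$, namely $1$ and a primitive $s$th root of unity. Replacing $z$ by a power, we may assume that the latter lifts to $\zeta=\exp(2\pi{\rm i}/s)$ (here, and in the next formula, $\pi$ is the real number). Then, for some $a,b>0$ with $a+b=e'$,
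$$|\psi(y)|=|a+b\zeta|\ge e'\cos(\pi/s)\ge e'/2.$$
By Lemma~\ref{end}(2), the odd number $|M':C_{M'}(y)|$ is at most $4$.

If this index is $1$, then $y\in R'$. As $y$ is not scalar on $W$, we get $\psi(y)=0$, a contradiction. If the index is $3$, then $y$ induces a transvection lying in $Q_3'$. Two symplectic transvections over $\F_3$ with nonperpendicular centres generate $SL_2(3)$, which has even order. So the centres of the transvections in $Q_3'$ span a nonzero invariant totally isotropic subspace. This contradicts the anisotropy of $Q_3'$. Thus $t=1$.

\smallskip
So $H$ and $K$ have the same blocks. By Proposition~\ref{basic}, they have the same group and the same label on each block. The $\pi$-maximality of the groups $T_\lambda$ gives $K=H$. Applied to two standard descriptions of one group, the argument shows that their blocks and schemes coincide.\qed

Propositions~\ref{nec} and~\ref{suf} prove (1) and (2). Standard subgroups with the same scheme are conjugate by Witt's theorem, so (4) holds for tame subgroups.

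\subsection{The subgroups stabilizing a flag}\label{s4}

Let $p\in\pi$. A group $H$ as in (3) contains the unipotent radical $U$ of the stabilizer of the flag. By Lemma~\ref{par}, every $\pi$-subgroup containing $H$ stabilizes the flag. Since $H/U=H_1\times\dots\times H_m\times H_0$ is $\pi$-maximal in the Levi factor, $H\in\m_\pi(I(V))$.

Conversely, let $K\le\Sigma(V)$ be full. Choose a maximal $K$-invariant flag of totally singular subspaces. Then $K$ induces an anisotropic group on each $W_i/W_{i-1}$ and on $W_m^\perp/W_m$. Embed each of these groups in a full one, and let $H_i$ be the linear part of the latter. By Propositions~\ref{nec} and~\ref{suf}, $H_i$ is anisotropic and $\pi$-maximal. The preimage $H$ of $\prod H_i$ in the stabilizer of the flag is a $\pi$-group that is normalized by $K$ and contains $K\cap I(V)$. So $H=K\cap I(V)$. For $K\le I(V)$, this completes the proof of (3).

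It remains to prove (4). Groups with the same scheme are conjugate by Witt's theorem and the tame case. Conversely, $O_p(H_i)=1$ for all $i$, so $H$ determines $U=O_p(H)$ and the parabolic subgroup $N_G(U)$, where $G$ is as in Lemma~\ref{par}. In kind $\kO$, the space $W_m^\perp/W_m$ is not a hyperbolic plane, by (c). So the parabolic subgroup determines the flag, with one exception. If, in kind $\kO$, we have $W_m^\perp=W_m$ and $\dim W_m/W_{m-1}=1$, then there are two choices for $W_m$. A reflection interchanges them, and they give the same scheme. Hence $H$ determines its scheme.\qed

\section{Proof of Theorem~\ref{T3}}

The group $\Out(\Alt_n)$ is a $2$-group, so the first assertion follows from (\ref{sm}).

Let $S$ be classical. The group $\Sigma(V)$ acts on $S$, and the kernel is the group of scalars in $I(V)$. Every $\pi$-subgroup of $\Aut(S)$ lies in the image $\overline{\Sigma(V)}$. Indeed, by \cite[Chapter~2]{KL}, this image has index at most $2$ in the projective group of semisimilarities. The latter has index at most $2$ in $\Aut(S)$ unless $S=P\Omega_8^+(q)$. In that case $\Out(S)$ is the direct product of $\Sym_3$ or $\Sym_4$ with the group of field automorphisms, and $2,3\notin\pi$.

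By (\ref{sm}) and Lemma~\ref{gen}(2), the members of $\sm_\pi(S)$ are the groups $\overline K\cap S$ with $K\in\m_\pi(\Sigma(V))$. Each such $K$ is full. By Sections~\ref{s2}--\ref{s4}, the group $H=K\cap I(V)$ is $\pi$-maximal in $I(V)$, and $\overline K\cap S=\overline H\cap S$. Conversely, each $H\in\m_\pi(I(V))$ equals $K\cap I(V)$ for any $K\in\m_\pi(\Sigma(V))$ containing it. So the map in (1) is well defined and surjective.

Suppose that $\overline{H_1}\cap S=\overline{H_2}\cap S=Y$. By Lemma~\ref{gen}(3), $N_S(Y)/Y$ is a $\pi'$-group. Since $\overline{I(V)}/S$ is solvable, the normalizer of $Y$ in $\overline{I(V)}$ is $\pi$-separable. It contains $\overline{H_1}$ and $\overline{H_2}$ as $\pi$-maximal subgroups, so these are conjugate. By Lemma~\ref{gen}(2), $H_1$ and $H_2$ are conjugate in $I(V)$. Together with Theorem~\ref{T2}(4), this proves (1).

Under the hypothesis of (2), $\Aut(S)$ is generated by the semisimilarities and, in kind $\kL$, the inverse-transpose map. These automorphisms are compatible with the map in (1). A semisimilarity carries flags to flags and blocks to blocks. It preserves the isomorphism types of the groups $P_\lambda$ and the permutation groups $T_\lambda$. By Proposition~\ref{basic}, it preserves schemes. For the same reason, the inverse-transpose map preserves the scheme of a tame subgroup, while it reverses the order of the factors of a flag. This proves (2).\qed

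\end{document}
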